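\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
{\LARGE\bf The Log-Log Law for Singularities of\\[0.3cm] Inverse Mean Curvature Flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the optimal rate at which the mean curvature vanishes at a singularity of Inverse Mean Curvature Flow. If the flow of a closed immersed hypersurface of $\R^{n+1}$, $2\le n\le 6$, ends at a finite time $T$, then
$\min H^2\le C(T-t)/\log\log\frac1{T-t}$
along a sequence of times tending to $T$. Hence no singularity is of Type I, and the flow continues whenever $H$ decays more slowly than this. For mean-convex round tori we prove matching upper and lower bounds at all times near $T$, so the rate is optimal in each of these dimensions.
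\end{abstract}

\section{Introduction}

Let $N^n$ be a closed, connected, oriented manifold. A smooth family of immersions $F:N\times[0,T)\to\R^{n+1}$ is a \textit{classical solution of inverse mean curvature flow} (IMCF) if
\begin{equation}\label{IMCF}
\partial_tF=\frac1H\,\nu ,
\end{equation}
where $\nu$ is the unit normal and $H>0$ the mean curvature of $N_t=F(N,t)$. Unless stated otherwise, $T$ is the maximal time of existence.

The flow owes much of its importance to the proof of the Riemannian Penrose Inequality by Huisken and Ilmanen \cite{HI1}. In Euclidean space, Gerhardt \cite{Ge} and Urbas \cite{Ur} showed that star-shaped solutions exist for all time and become round. Further classes of global solutions were found by Harvie \cite{Ha2} and Li \cite{Li}. In general, however, the flow can stop, the standard example being a thin torus \cite{HI1}. Harvie \cite{Ha1} proved that every embedded hypersurface other than a sphere, and also certain spheres, must become singular or self-intersect within an explicit time.

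One then wants to know how these singularities form. By Smoczyk \cite{Sm} for $n=2$ and Huisken and Ilmanen \cite{HI2} in general, the speed $f=1/H$ is unbounded when $T<\infty$. For rotationally symmetric tori in $\R^3$, Harvie \cite{Ha3} showed that the second fundamental form $A$ nevertheless stays bounded. The basic quantitative question is therefore how fast the speed blows up. To our knowledge this was not known for any smooth closed solution, including the round torus.

The speed satisfies $\partial_tf=f^2(\Delta f+|A|^2f)$. Dropping the diffusion suggests $f\sim(T-t)^{-1/2}$, and we call a singularity \textit{Type I} if $(T-t)f^2$ is bounded. We show that for $2\le n\le6$ this never happens, and that the slowest possible blow-up is
\begin{equation}\label{rate}
\max_{N_t}\frac1H\ \asymp\ \sqrt{\frac{\lambda(t)}{T-t}},\qquad \lambda(t)=\log\log\frac1{T-t}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants.

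The iterated logarithm is familiar from the equation $u_t=u^2(\Delta u+u)$ of Friedman and McLeod \cite{FM}, whose one-dimensional case governs curve shortening. Angenent and Vel\'azquez \cite{AV} established it for certain cusp singularities of curves; see also \cite{An,Wi,AI}. Those works suggested \eqref{rate} to us. In our setting the operator depends on the solution and the blow-up set has no prescribed shape, so we use different arguments.

In Section 2 we show that the hypersurfaces $N_t$ are locally graphs at a uniform scale up to the singular time, which bounds $A$ in every $L^q$ with $q<\infty$. This is the only place where $n\le6$ is used.

Section 3 contains the main result, Theorem \ref{main}: at every finite-time singularity, the lower bound in \eqref{rate} holds along a sequence of times. We assume nothing about symmetry, topology or embeddedness. The proof uses the isoperimetric inequality to show that the region of large speed must shrink at a definite rate. As a consequence we obtain a sharp form of the continuation criterion of \cite{HI2}.

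In Section 4 we prove both bounds in \eqref{rate}, at all times near $T$, for a class of tori that includes all mean-convex round ones (Theorem \ref{torus}). Thus the rate in Theorem \ref{main} cannot be improved. For general initial data we prove no upper bound on the speed.

\section{Uniform Regularity up to the Singular Time}

From now on $2\le n\le6$ and $T<\infty$. The positive constants $c$ and $C$ may depend on the solution, but not on $t$. With $\omega=\langle F,\nu\rangle$, we have the standard equations \cite{HI2}
\begin{equation}\label{evol}
\partial_td\mu=d\mu,\qquad \partial_tf=f^2(\Delta f+|A|^2f),\qquad \partial_t\omega=f^2(\Delta\omega+|A|^2\omega).
\end{equation}
Hence $|N_t|=e^t|N_0|$ and $H\le H_1:=\max_{N_0}H$. Comparison with spheres gives $|F|\le C$. We also use three published results.
\begin{itemize}
\item[(A)] The speed $f$ is unbounded on $N\times[0,T)$ \cite[Corollary 2.3]{HI2}.
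\item[(B)] On a closed immersed hypersurface, $\|\varphi\|_{n/(n-1)}\le C(n)\int(|\nabla\varphi|+|H||\varphi|)$ for Lipschitz $\varphi$ \cite{MS}. By approximation this applies to indicator functions of smooth domains.
\item[(C)] A complete, connected, properly immersed, two-sided stable minimal hypersurface of $\R^{n+1}$ with Euclidean area growth is a hyperplane if $n\le5$ \cite{SSY} or $n=6$ \cite{Be}.
\end{itemize}

The idea of the next proof is that a blow-up limit is approached from one side by other minimal hypersurfaces. It is then stable, as is a limit leaf of a minimal lamination \cite{MPR}. Let $d_t$ denote intrinsic distance on $N_t$.

\begin{proposition}\label{reg}
The regularity scale
\[
\rho(t)=\min\{d_t(x,y): |\nu(x,t)-\nu(y,t)|\ge 1/10\}
\]
is bounded below by a positive constant on $[0,T)$. Moreover, $\sup_{t<T}\|A\|_{L^q(N_t)}<\infty$ for every $q<\infty$.
\end{proposition}

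\begin{proof}
Near each point, $N_t$ is a graph of small slope over a disc of radius $\rho(t)/2$. Since $0<H\le H_1$, interior elliptic estimates bound these graphs in $C^{1,1/2}$ and $W^{2,q}$ at that scale. As the total area is bounded, the second assertion follows from the first.

Suppose $\inf\rho=0$. Choose $t_i\to T$ with $\rho_i:=\rho(t_i)\to0$ and $\rho_i\le2\inf_{[0,t_i]}\rho$. Dilate the flow by $\rho_i^{-1}$ about a point realizing $\rho(t_i)$. Dilation preserves \eqref{IMCF} without changing time. For all $t\le t_i$ the new hypersurfaces $N^i_t$ have uniform local $C^{1,1/2}$ bounds, and their mean curvature is at most $H_1\rho_i\to0$.

A subsequence of $N^i_{t_i}$ converges locally in $C^1$, as pointed immersions, to a complete, connected, two-sided minimal hypersurface $\Sigma$. Its normal $\nu_\Sigma$ is not constant. The monotonicity formula gives $|N_t\cap B_R|\le CR^n$ for $R\le1$, counted with multiplicity. Hence $\Sigma$ has Euclidean area growth, and by the local graph property it is proper. We show that it is stable, contradicting (C).

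Fix a smooth connected domain $\Omega\subset\subset\Sigma$ and a small $\epsilon>0$. For large $i$, a piece of $N^i_{t_i}$ is the normal graph over $\overline\Omega$ of a function $u_i(\cdot,t_i)$, which tends to $0$ in $C^1$. By the implicit function theorem, this representation continues backwards in time as long as $|u_i|\le\epsilon$ and $|Du_i|\le1$. While it does, $u_i(\cdot,t)$ is bounded in $C^{1,1/2}(\overline\Omega)$, so interpolation gives $|Du_i|\le C_\Omega\epsilon^{1/3}<1$. Also
\[
\partial_tu_i=\frac{1}{H\langle\nu,\nu_\Sigma\rangle}\ge\frac1{H_1\rho_i}.
\]
So there is a time $t_i'\in(0,t_i)$ with $\max|u_i(\cdot,t_i')|=\epsilon$ and $u_i(\cdot,t_i')<u_i(\cdot,t_i)$.

A subsequence of $u_i(\cdot,t_i')$ converges in $C^1(\overline\Omega)$ to a function $u^\epsilon\le0$ with $\max|u^\epsilon|=\epsilon$, whose graph is minimal. By the strong maximum principle, $u^\epsilon<0$ in $\Omega$. As $\epsilon\to0$, the function $-u^\epsilon$ solves a linear equation that converges to the Jacobi equation of $\Sigma$. Normalizing at a point and using the Harnack inequality, we obtain a positive Jacobi field on $\Omega$. Since $\Omega$ was arbitrary, $\Sigma$ is stable.
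\end{proof}

\section{A Lower Bound at Every Singularity}

We first strengthen (A) to an integral statement at the Type I scale. The iteration below is that of Moser and Alikakos \cite{Al}.

\begin{lemma}\label{L4}
For all $t<T$ we have $\int_{N_t}f^4\ge c\,(T-t)^{-2}$.
\end{lemma}

\begin{proof}
Write $\|\psi\|_*^2=\int(|\nabla\psi|^2+\psi^2)$. Applying (B) to $\psi^2$ gives
$\|\psi\|_{2n/(n-1)}^2\le C\|\psi\|_2\|\psi\|_*$. By H\"older's inequality and the bound on $\|A\|_{2n}$,
\begin{equation}\label{nash}
\int|A|^2\psi^2\le C\|\psi\|_2\|\psi\|_*,\qquad
\|\psi\|_2^{n+2}\le C\|\psi\|_1^2\|\psi\|_*^n .
\end{equation}
For $p\ge4$ and $\psi=f^{1+p/2}$, equations \eqref{evol} give
\[
\frac d{dt}\int f^p=-\frac{4p(p+1)}{(p+2)^2}\int|\nabla\psi|^2+p\int|A|^2\psi^2+\int f^p .
\]
The first fraction exceeds $2$, and $f^p\le H_1^2\psi^2$. Using the two inequalities \eqref{nash} in turn, with Young's inequality, we find
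\begin{equation}\label{Lp}
\frac d{dt}\int f^p\le-\frac32\|\psi\|_*^2+Cp^2\|\psi\|_2^2
\le-\int f^{p+2}+Cp^{n+2}\Big(\int f^{1+p/2}\Big)^2 .
\end{equation}

We claim that $I(t)=\int f^4$ is unbounded. Let $p_j=2^j+2$ and $m_j=\sup_{t<T}\|f\|_{p_j}$, so that $p_1=4$ and $1+p_j/2=p_{j-1}$. If $\int f^{p_j}$ attains its maximum over some $[0,T']$ at a positive time, the right side of \eqref{Lp} is nonnegative at that time. With H\"older's inequality this yields, for $j\ge2$,
\[
m_j\le\max\big\{\|f(\cdot,0)\|_{p_j},\ (Cp_j^{n+2})^{1/p_j}m_{j-1}\big\}.
\]
The product of the factors $(Cp_j^{n+2})^{1/p_j}$ converges. So $m_1<\infty$ would make $f$ bounded, contrary to (A).

For $p=4$, \eqref{Lp} gives $I'\le CI^{3/2}$, that is, $(I^{-1/2})'\ge-C$. Since $I$ is unbounded, $I(t)^{-1/2}\le C(T-t)$.
\end{proof}

We now pass to the variables
\[
s=\log\frac1{T-t},\qquad g=\sqrt{T-t}\,f,
\]
in which $\lambda=\log s$ and
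\begin{equation}\label{g}
\partial_sg=g^2(\Delta g+|A|^2g)-\frac g2 .
\end{equation}
A Type I singularity is one for which $g$ is bounded. The key estimate says that $g$ can stay below a given level only for a limited time.

\begin{proposition}\label{stay}
There is a constant $\Lambda$ with the following property. If $M\ge1$, $s_0\ge5\Lambda M$ and $g^2\le M$ on $N\times[s_0,s_1]$, then $s_1-s_0\le Ce^{3\Lambda M}$.
\end{proposition}

\begin{proof}
The other constants in this proof are independent of $M$ and $\Lambda$, and $\Lambda$ will be taken large. Put $K=\Lambda M$ and $\delta=e^{-K}$. Define
\[
\Psi(\sigma)=\begin{cases}0,&\sigma\le\delta^2,\\ K^{-1}\log(\sigma/\delta^2),&\delta^2\le\sigma\le\delta,\\ 1,&\sigma\ge\delta,\end{cases}
\qquad
\Phi(\sigma)=\int_0^\sigma\frac{\Psi(\tau)}{\tau^2}\,d\tau ,
\]
and let $J(s)=e^{-t}\int_{N_t}\Phi(g)\,d\mu$. Then $0\le J\le|N_0|\delta^{-2}$. The measure $e^{-t}d\mu$ is constant in time, so \eqref{g} and integration by parts give
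\begin{equation}\label{J}
e^tJ'(s)=\int\Psi(g)|A|^2g-\int\Big(\Psi'(g)|\nabla g|^2+\frac{\Psi(g)}{2g}\Big).
\end{equation}
We compare both terms with $V=|\{g>\delta\}|^{(n-1)/n}$. Splitting the first at $g=\delta$ and using the bound on $\|A\|_{2n}$,
\begin{equation}\label{bad}
\int\Psi(g)|A|^2g\le\delta\int|A|^2+\sqrt M\int_{\{g>\delta\}}|A|^2\le C\delta+C\sqrt M\,V .
\end{equation}

On $\{g>\delta^2\}$ we have $H=e^{-s/2}/g\le e^{-\Lambda/2}$. Apply (B) to the set $\{g>\sigma\}$, where $\sigma\in(\delta^2,\delta)$ is a regular value. For large $\Lambda$ the mean curvature term is absorbed, and we get
\[
\mathcal H^{n-1}(\{g=\sigma\})\ge c\,|\{g>\sigma\}|^{(n-1)/n}\ge cV .
\]
For such $\sigma$ we have $\Psi'(\sigma)=1/(K\sigma)$. The arithmetic--geometric mean inequality and the coarea formula now give
\begin{align}
\int\Big(\Psi'(g)|\nabla g|^2+\frac{\Psi(g)}{2g}\Big)
&\ge\int_{\{\delta^2<g<\delta\}}\sqrt{\frac{2\Psi(g)}K}\,\frac{|\nabla g|}g\nonumber\\
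&\ge cV\int_{\delta^2}^{\delta}\sqrt{\frac{2\Psi(\sigma)}K}\,\frac{d\sigma}\sigma
=\frac23\,cV\sqrt{2K}.\label{good}
\end{align}
Since $K=\Lambda M$, for large $\Lambda$ the estimates \eqref{J}--\eqref{good} yield $e^tJ'\le-V+C\delta$.

Finally, Lemma \ref{L4} gives
\[
c\le\int g^4\le C\delta^4+M^2|\{g>\delta\}| .
\]
So $V\ge cM^{-2}$ for large $\Lambda$. As $\delta=e^{-\Lambda M}$, enlarging $\Lambda$ once more gives $e^tJ'\le-\delta$ on $[s_0,s_1]$, for every $M\ge1$. Therefore $s_1-s_0\le e^T|N_0|\delta^{-3}$.
\end{proof}

\begin{theorem}[Log-Log Lower Bound]\label{main}
Let $2\le n\le6$, and let $\{N_t\}$ be a closed immersed solution of \eqref{IMCF} with $T<\infty$. There is $c>0$ such that, for every large $s_0$, some time $t$ with $s_0\le\log\frac1{T-t}\le s_0+\sqrt{s_0}$ satisfies
\[
\max_{N_t}\frac1{H^2}\ \ge\ \frac{c}{T-t}\,\log\log\frac1{T-t}.
\]
In particular, the singularity is not of Type I.
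\end{theorem}

\begin{proof}
Take $M=(\log s_0)/(7\Lambda)$. For large $s_0$ we have $M\ge1$, $s_0\ge5\Lambda M$ and $Ce^{3\Lambda M}=Cs_0^{3/7}<\sqrt{s_0}$. By Proposition \ref{stay}, $\max g^2>M$ at some $s\in[s_0,s_0+\sqrt{s_0}]$. At that time $M\ge(\log s)/(14\Lambda)$.
\end{proof}

The criterion of \cite{HI2} continues the flow when $H$ is bounded below by a positive constant. Theorem \ref{main} allows $H$ to decay.

\begin{corollary}[Continuation Criterion]\label{cont}
Let $2\le n\le6$. A solution of \eqref{IMCF} on a finite interval $[0,T_0)$ extends smoothly past $T_0$ if
\[
\lim_{t\to T_0}\ \frac{\log\log\frac1{T_0-t}}{T_0-t}\,\min_{N_t}H^2=\infty .
\]
This holds, for example, if $H\ge c\sqrt{T_0-t}$.
\end{corollary}

\begin{remark}
This section used Proposition \ref{reg} only through the bound on $\|A\|_{2n}$. So for $n\ge7$, either this norm is unbounded or the conclusion of Theorem \ref{main} holds.
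\end{remark}

\section{The Exact Rate for Tori}

Write points of $\R^{n+1}$ as $(x',z)\in\R^n\times\R$, and let $r=|x'|$. We call $N_0$ a \textbf{symmetric torus} if it is obtained by rotating about the $z$-axis a smooth closed curve in $\{r>0\}$ that has positive curvature and is invariant under $z\mapsto-z$. For instance, a circle of radius $1$ centered at $(r,z)=(R,0)$ gives a symmetric torus, and it has $H>0$ exactly when $R>n$.

\begin{theorem}[Log-Log Law for Tori]\label{torus}
Let $2\le n\le6$, and let $N_0$ be a symmetric torus with $H>0$. Then $T<\infty$, and for all $t$ close to $T$,
\[
c\,\frac{T-t}{\log\log\frac1{T-t}}\ \le\ \min_{N_t}H^2\ \le\ C\,\frac{T-t}{\log\log\frac1{T-t}} .
\]
In particular, the rate in Theorem \ref{main} and Corollary \ref{cont} is optimal.
\end{theorem}

We begin by writing the flow in terms of the normal angle. The symmetries are preserved, and the profile curve stays in $\{r>0\}$. Let $k=n-1$ and let $\kappa$ be the curvature of the profile, so that $H=\kappa+k\nu_r/r$. Wherever $\nu_r\le0$ we have $\kappa\ge H>0$. Hence the zeros of $\nu_r$ are simple, and there are two of them at every time. On the inner arc $\{\nu_r\le0\}$ we may therefore use as coordinate the angle $\theta\in[-\pi/2,\pi/2]$ given by $(\nu_r,\nu_z)=(-\cos\theta,\sin\theta)$. A prime on a function of $\theta$ denotes $\partial_\theta$. With $p=\cos\theta/r$,
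\[
H=\kappa-kp,\qquad |A|^2=\kappa^2+kp^2,\qquad r'=\frac{\sin\theta}\kappa .
\]
The inner equator $\theta=0$ approaches the axis with speed at least $1/H_1$, so $T<\infty$. On this equator $\nu$ takes opposite values at points a distance $\pi r(0,t)$ apart. Thus Proposition \ref{reg} gives $c\le r\le C$ on the inner arc. Consequently $p\asymp1$ and $\kappa\asymp1$ on each compact subinterval of $(-\pi/2,\pi/2)$.

Let $h(\theta,t)=\langle F,\nu\rangle$ be the support function. Both $h$ and $f$ are even in $\theta$, and $h_t=f$. Define the operators
\[
Xv=v''+v,\qquad Yv=v-\tan\theta\,v',\qquad \cL=kX+Y .
\]
Then $Xh=1/\kappa$ and $Yh=-1/p$. It follows that $\kappa_t=-\kappa^2Xf$ and $p_t=p^2Yf$, and so
\begin{equation}\label{eqf}
\cL h=-\frac{H}{\kappa p},\qquad
f_t=f^2(\kappa^2Xf+kp^2Yf)=\kappa^2f^2(X+\beta Y)f ,
\end{equation}
where $\beta=kp^2/\kappa^2<1/k$. We also write the second equation as
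\[
(\partial_t-\cP)f=|A|^2f^3,\qquad \cP v=\kappa^2f^2v''-kp^2f^2\tan\theta\,v' .
\]
Both $X$ and $Y$ annihilate $\sin\theta$. The even function
\[
\phi(\theta)=(\cos\theta)^{1-1/k}-\frac{\sin\theta}{k}\int_0^\theta(\cos\tau)^{-1/k}\,d\tau
\]
satisfies $Y\phi=-kX\phi=(\cos\theta)^{-1-1/k}$. Hence
\begin{equation}\label{phi}
\cL\phi=0,\qquad (X+\beta Y)\phi\le0 .
\end{equation}
On $(0,\pi/2)$ we have $\phi'<0$, and $\phi$ has exactly one zero $\theta_*$. Geometrically, $-\phi$ is the support function of a catenoid, and $\{|\theta|\le\theta_*\}$ is its largest symmetric stable piece.

We first confine the singularity to the inner arc.

\begin{lemma}\label{outer}
There is $\theta_1\in(\theta_*,\pi/2)$ such that $f\le C$ outside the region $\{|\theta|<\theta_1\}$, and $|f_t(\theta_1,t)|\le C$, for all $t<T$.
\end{lemma}

\begin{proof}
We localize with the flux $y=r^k\cos\theta$, which is comparable to $\cos\theta$. Take $\theta_1$ close to $\pi/2$. There is then a smooth cutoff $\zeta=\zeta(y)\in[0,1]$ that, for all $t$, equals $1$ on a fixed neighborhood of $\theta_1$ and vanishes for $\theta\ge0$ outside a fixed compact subinterval of $(\pi/4,\pi/2)$. On that subinterval,
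\[
y'=-\frac{r^k\sin\theta}{\kappa f},\qquad y_t=kpr^k(f'\sin\theta-f\cos\theta).
\]
Since $\kappa f=1+kpf$ and $r'$, $p'$ are bounded, we get $\kappa^2f^2y''=kpr^kf'\sin\theta+O(f)$. The terms containing $f'$ cancel, and $(\partial_t-\cP)y=O(f)$. Therefore
\[
|\partial_\theta\zeta|\le C/f,\qquad |(\partial_t-\cP)\zeta|\le Cf .
\]
Let $b=\sin\theta-\frac12$ and $v=f/b$. Since $\cP\sin\theta=-|A|^2f^2\sin\theta$,
\[
(\partial_t-\cP)v=2\kappa^2f^2\frac{b'}b\,v'-\frac{|A|^2f^2}{2b}\,v .
\]
Suppose the maximum of $\zeta v$ over some $[0,T']$ is attained at a positive time. At that point $v'=-v\,\partial_\theta\zeta/\zeta$, and
\[
0\le(\partial_t-\cP)(\zeta v)\le v\,\big(-c\,\zeta f^2+Cf+C/\zeta\big),
\]
so $\zeta f\le C$. Hence $f\le C$ on a fixed neighborhood of $\theta_1$.

There \eqref{eqf} is uniformly parabolic with bounded coefficients, so $f$ is uniformly H\"older continuous by the Krylov--Safonov estimate. So is $p=-1/Yh$, because $h_t$ and $h''$ are bounded. As $\kappa=kp+1/f$, the Schauder estimates bound $f_t$ at $\theta_1$.

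Finally, if $\theta_1$ is close enough to $\pi/2$, then convexity and symmetry of the initial profile give $\omega>0$ outside $\{|\theta|<\theta_1\}$ at $t=0$. On the boundary of this region, $\omega=h(\theta_1,t)$ is increasing. By \eqref{evol} and the maximum principle, $\omega\ge c$ on the whole region. The quotient $f/\omega$ satisfies an equation without zeroth-order term, so it is bounded by its initial and boundary values.
\end{proof}

The next estimate is an analogue of the Aronson--B\'enilan inequality \cite{AB}.

\begin{lemma}\label{AB}
We have $f_t\ge-Cf$ on $[-\theta_1,\theta_1]\times[0,T)$.
\end{lemma}

\begin{proof}
Let $w=f_t/f$. Differentiating \eqref{eqf} in time gives
\[
(\partial_t-\cP)w-2\kappa^2ff'w'=2w^2+2f\big(kp^3(Yf)^2-\kappa^3(Xf)^2\big).
\]
Substitute $\kappa^2Xf=Hw-kp^2Yf$ and $H=\kappa-kp$. The right side becomes
\[
\frac{2kp}{\kappa}\,(w+p\,Yf)^2\ \ge\ 0 .
\]
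The claim follows from the minimum principle and Lemma \ref{outer}.
\end{proof}

This reduces the size of the speed to a single function of time. Put
\[
m(t)=-h(\theta_*,t),\qquad \alpha(t)=\frac1{m(t)},\qquad \theta_2=\frac{\theta_*+\theta_1}2 .
\]

\begin{lemma}\label{shape}
We have $m>0$, $\alpha\asymp f(0,t)\asymp\max_{N_t}f$, and
\begin{itemize}
\item[(i)] $f\ge c\,\alpha\,(\theta_*-\theta)$ on $[0,\theta_*]$;
\item[(ii)] $|f'|\le C\alpha$ on $[0,\theta_2]$;
\item[(iii)] $f\le Cf(\theta_*,t)$ on $[\theta_*,\theta_1]$.
\end{itemize}
Moreover, $\alpha$ increases to $\infty$ and $m(t)=\int_t^Tf(\theta_*,\tau)\,d\tau$.
\end{lemma}

\begin{proof}
Let $a=f(0,t)$. By \eqref{eqf} and Lemma \ref{AB}, $(X+\beta Y)f\ge-C$. So for a suitable constant $C_0$, the function $\hat f=f+C_0$ satisfies
\begin{equation}\label{sub}
(X+\beta Y)\hat f\ge0\quad\text{on }[0,\theta_1],\qquad \hat f'(0)=0 .
\end{equation}
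Also $\hat f\asymp f$, since $f\ge1/H_1$. By \eqref{phi} and \eqref{sub}, $\hat f/\phi$ is nondecreasing on $[0,\theta_*)$. Thus $f\ge ca\phi\ge ca(\theta_*-\theta)$ there.

For a small fixed $\epsilon>0$, the function $\psi=\sin\theta+\epsilon\phi$ is a positive supersolution of $X+\beta Y$ on $[0,\theta_1]$. So on any subinterval, $\hat f/\psi$ attains its maximum at an endpoint. With Lemma \ref{outer}, this gives (iii) and $\max_{N_t}f\le Ca$.

Let $E=\exp(-\int_0^\theta\beta\tan\tau\,d\tau)\asymp1$. By \eqref{sub}, $Ef'+Ca\theta$ is nondecreasing, and it vanishes at $0$. Hence $f'\ge-Ca$. If $f'/a$ were large at some point of $[0,\theta_2]$, it would be large on all of $[\theta_2,\theta_1]$, contradicting $f\le Ca$. So $|f'|\le Ca$ on $[0,\theta_2]$.

With $\varrho=(\cos\theta)^{1/k}$ we have $\cL v=k\varrho^{-1}(\varrho v')'+nv$. Green's formula and \eqref{eqf} give
\[
k\varrho(\theta_*)|\phi'(\theta_*)|\,m(t)=\int_0^{\theta_*}\frac{\phi\,\varrho}{\kappa pf}\,d\theta .
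\]
Since $ca\phi\le f\le Ca$, the integral is comparable to $1/a$. Thus $\alpha\asymp a$, and (i) and (ii) follow. Finally $m_t=-f(\theta_*,t)<0$, and $m\to0$ by (A).
\end{proof}

The two halves of Theorem \ref{torus} now come from two barriers. The first shows that the region of large speed cannot retreat to $\{|\theta|\le\theta_*\}$ too quickly.

\begin{proposition}\label{upper}
For $t$ close to $T$ we have $\alpha(t)^2\le C\lambda(t)/(T-t)$.
\end{proposition}

\begin{proof}
Let $\eta=f(\theta_*,t)/\alpha$. Then $0<\eta\le C$ and $\alpha_t=\eta\alpha^3$. By Lemma \ref{shape}(ii), $f\ge\alpha(\eta-C|\theta-\theta_*|)$ on $[0,\theta_2]$. Combining this with (i), we find a small constant $\sigma>0$ such that, at all times, $\theta_*+\sigma\eta\le\theta_2$ and
\begin{equation}\label{front}
f(0,t)>4\sigma\alpha,\qquad f>2\sigma\alpha\,(\theta_*+\sigma\eta-\theta)\quad\text{on }[0,\theta_*+\sigma\eta].
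\end{equation}
Choose $c_1>0$ with $\kappa^2\ge c_1$ on $[0,\theta_1]$. Fix $t_1$ close to $T$, and set
\[
K=2\log\log\alpha(t_1),\qquad \epsilon=\frac{c_1\sigma^2}{2K},\qquad \delta=\frac2{e^K-1}.
\]
We claim that $\eta(t_1)\ge\sigma^2\epsilon/2$. We may assume $\eta(t_1)<\epsilon<\eta(0)$. Let $t_0$ be the last time before $t_1$ at which $\eta=\epsilon$, so that $\eta\le\epsilon$ on $[t_0,t_1]$.

Define $G$ on $[0,2]$ by $G(0)=0$ and
\[
G'(x)=\sigma\Big(1+\frac{\log(1+x/\delta)}K\Big).
\]
Then $\sigma\le G'\le2\sigma$ and $G''=\sigma/(K(x+\delta))$. Put
\[
\underline f(\theta,t)=\alpha(t)\,G(\ell(t)-\theta),\qquad
\ell(t)=\theta_*+\sigma\epsilon-\delta\log\frac{\alpha(t)}{\alpha(t_0)} .
\]
Since $\delta\le4(\log\alpha(t_1))^{-2}$, we have $\ell\ge\theta_*+\sigma\epsilon/2$ on $[t_0,t_1]$ once $t_1$ is close enough to $T$.

We compute $\underline f_t=\eta\alpha^3(G-\delta G')$. Where $x=\ell-\theta\le\delta$, this is nonpositive by convexity of $G$. Where $x\ge\delta$, we have $GG''\ge\sigma^2/(2K)$. In both cases
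\[
\underline f_t\le c_1\alpha^3G^2G''\le\kappa^2\underline f^2\underline f'' .
\]
By \eqref{front}, $f>\underline f$ on the parabolic boundary of $\{0\le\theta\le\ell(t),\ t_0\le t\le t_1\}$. At a first interior touching point we would have $f'=\underline f'\le0$ and $f''\ge\underline f''$. Then \eqref{eqf} would give $f_t>\kappa^2\underline f^2\underline f''\ge\underline f_t$, which is impossible. Hence $f>\underline f$ throughout, and $\eta(t_1)\ge G(\sigma\epsilon/2)\ge\sigma^2\epsilon/2$, as claimed.

We have shown that $\alpha_t\ge c\,\alpha^3/\log\log\alpha$ near $T$. Integrating up to $T$ gives
\[
T-t\le C\alpha^{-2}\log\log\alpha .
\]
In particular $\alpha\le1/(T-t)$ near $T$, so $\log\log\alpha\le\lambda(t)$.
\end{proof}

The second barrier shows that this region does retreat. It yields the bound of Theorem \ref{main} at every time.

\begin{proposition}\label{lower}
For $t$ close to $T$ we have $\alpha(t)^2\ge c\lambda(t)/(T-t)$.
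\end{proposition}

\begin{proof}
We work on $[\theta_*,\theta_1]$ with the variables $s$ and $g$ of Section 3. By \eqref{eqf},
\begin{equation}\label{eqg}
g_s=\kappa^2g^2(X+\beta Y)g-g/2 .
\end{equation}
Let $v=g/\sin\theta$, and use the coordinate $\xi=-\phi/\sin\theta$, for which $\xi(\theta_*)=0$ and $\xi'\asymp1$. Lemmas \ref{AB} and \ref{shape} give $(T-t)f(\theta_*,t)\le Cm(t)=C/\alpha$. Together with Lemmas \ref{outer} and \ref{shape}, this implies
\begin{equation}\label{bc}
v\,|\partial_\xi v|\le C_1\ \text{ at }\theta_*,\qquad
v\le Ce^{-s/2}\ \text{ at }\theta_1,\qquad
v\le C\ \text{ on }[\theta_*,\theta_1].
\end{equation}
If $G$ is convex and nondecreasing and $\bar g=\sin\theta\,G(\ell-\xi)$, then $Y\bar g\ge0$ and $\cL\bar g=k\sin\theta\,(\xi')^2G''$. Since $\beta<1/k$, there is a constant $C_2$ with
\begin{equation}\label{C2}
\kappa^2\bar g^2(X+\beta Y)\bar g\le C_2\sin\theta\,G^2G'' .
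\end{equation}

Fix a large $s_1$, and put $K=\frac13\log s_1$ and $\delta=e^{-K}$. Let $G(x)=\delta$ for $x\le0$. For $x\ge0$ let $G$ solve
\[
G''=\frac1{8C_2G},\qquad G(0)=\delta,\quad G'(0)=0 ,
\]
so that $(G')^2=(4C_2)^{-1}\log(G/\delta)$. This identity gives $G'\le CG/\delta$. It also shows that $G$ reaches $\sqrt\delta$ at some $x\le C\sqrt\delta$, and that $G'\le C\sqrt K$ while $G\le1$. Thus, for large $K$,
\[
G'(x)\ge c\sqrt K\quad\text{and}\quad G(x)\ge c\sqrt K\,x\qquad\text{for }x\ge1/K .
\]
We can therefore choose $\ell_*=C_3/K$, with $C_3$ independent of $K$, such that
\begin{equation}\label{robin}
GG'>C_1\ \text{ on }[\ell_*,\infty),\qquad G(\ell_*)\le C/\sqrt K .
\end{equation}
Set $\ell(s)=\ell_*+\delta^2(s_1-s)$ and $s_0=s_1-(\xi(\theta_1)+1)\delta^{-2}$. Since $\delta^{-2}=s_1^{2/3}$, we have $s_0\ge s_1/2$.

We claim that $v<G(\ell(s)-\xi)$ for $s\in[s_0,s_1]$. This holds at $s_0$, where the right side is at least $G(1)\ge c\sqrt K$. It holds at $\theta_1$, because $Ce^{-s_1/4}<\delta$. If it first failed at $\theta_*$, then there $v=G(\ell)$ and $\partial_\xi v\le-G'(\ell)$, contradicting \eqref{bc} and \eqref{robin}. If it first failed at an interior point, then \eqref{eqg} and \eqref{C2} would give
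\[
v_s\le C_2G^2G''-\tfrac12G\le-\tfrac38G<-\delta^2G'=\partial_s\,G(\ell-\xi),
\]
which is impossible. (At $\ell-\xi=0$, use either one-sided value of $G''$.) This proves the claim.

At $s=s_1$ the claim gives $g(\theta_*,s_1)\le C/\sqrt{\log s_1}$. As $s_1$ was arbitrary, $f(\theta_*,t)\le C\big((T-t)\lambda(t)\big)^{-1/2}$ near $T$. Since $\lambda$ is increasing,
\[
\frac1{\alpha(t)}=\int_t^Tf(\theta_*,\tau)\,d\tau\le C\sqrt{\frac{T-t}{\lambda(t)}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
By Lemma \ref{shape}, $\min_{N_t}H\asymp1/\alpha(t)$. Now apply Propositions \ref{upper} and \ref{lower}.
\end{proof}

\begin{remark}
The proof also identifies the singular region. By Lemma \ref{shape}(i), $H\to0$ locally uniformly on $\{|\theta|<\theta_*\}$. So by \eqref{eqf}, $h$ converges there to a multiple of $-\phi$. The neck of the torus thus tends to a piece of a catenoid that is exactly on the verge of instability.
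\end{remark}

\begin{remark}
We do not know whether the estimate of Theorem \ref{main} holds at every time near $T$ for general initial data, or whether \eqref{rate} is the rate of a generic singularity.
\end{remark}

\end{document}
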